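\documentclass[11pt]{article}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\title{Division, Commutators, and a Short Proof of\\
Colon-Ideal Noncontainment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let \(A=R/I\) be a nonzero Noetherian algebra over a field \(k\) of
characteristic zero. A theorem of Zhang states that
\(I:f\not\subseteq(I,f)\) whenever the class \(a\) of \(f\) is nilpotent
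and \(d_{A/k}a=0\). We give a shorter proof of this theorem, with its
local strengthening. If the containment held, division by \(a\) would be
well defined modulo \(a\), and any linear extension \(h\) of this
division would satisfy \([h,a]=\id\) on \(A/aA\). After a reduction to
finite dimension, \(d_{A/k}a=0\) forces this commutator to have trace
zero.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Let \(f\) be a power series over a field of characteristic zero that
vanishes at the origin and has an isolated critical point there.
Hassanzadeh, Nasrollah Nejad, and Simis \cite{HNS} conjectured that its
Jacobian ideal \(J_f\) satisfies
\begin{equation}\label{eq:hns}
J_f:f\not\subseteq(J_f,f),
\end{equation}
and they verified this in two variables. Zhang \cite{Zhang} deduced the
conjecture from the following two theorems. An expanded account is given
by Zhang and Zuo \cite{ZhangZuo}.

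\begin{theorem}\label{thm:main}
Let \(I\) be a proper ideal of a commutative algebra \(R\) over a field
\(k\) of characteristic zero, with Noetherian quotient \(A=R/I\).
Suppose that the class \(a\in A\) of an element \(f\in R\) is nilpotent
and satisfies \(d_{A/k}a=0\). Then
\[
\boxed{I:f\not\subseteq(I,f).}
\]
\end{theorem}

\begin{theorem}\label{thm:local}
If, moreover, \(R\) is local with maximal ideal \(\mathfrak n\), then
\[
\boxed{I:f\not\subseteq(I,f)+\mathfrak n(I:f).}
\]
\end{theorem}

The only earlier proof known to us is that of \cite{Zhang,ZhangZuo}. It
first converts a hypothetical containment into a nonzero square-zero
element of \(A/a^2A\) that generates its own annihilator. After reducing
to finite dimension, it shows that the resulting algebra is free over
the dual numbers \(D\). It then differentiates the matrices of the
regular representation over \(D\), and checks on generators and
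relations that their traces define a \(D\)-linear map into the module of
differentials of \(D\).

We replace these steps by one commutator. The containment to be excluded
says exactly that the division \(ax\mapsto x\) is well defined modulo
\(a\). Extend it to a linear map \(h\colon A\to A/aA\) in any way. Then
\(ha-ah\) induces the identity of \(A/aA\). On the other hand, in finite
dimension the assignment \(x\mapsto hx-xh\) behaves under the trace like
a derivation, so \(da=0\) makes the trace of that identity vanish. The
proof needs no square-zero reduction, Jordan form, freeness statement,
or computation of a module of differentials. From \cite{Zhang} we keep
the strategy of reaching a contradiction through a trace, the reduction
to finite dimension, and the use of Nakayama's lemma in the local case.

Section~\ref{sec:background} restates the problem and describes the
origin of the commutator. Section~\ref{sec:trace} contains the
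finite-dimensional argument, and Section~\ref{sec:colon} deduces both
theorems from it. Section~\ref{sec:jacobian}, which is not needed for
their proof, returns to Jacobian ideals.

\section{Background}\label{sec:background}

All rings are commutative with identity. In the notation of
Theorem~\ref{thm:main},
\begin{equation}\label{eq:dictionary}
(I:f)/I=\Ann_A(a),\qquad (I,f)/I=aA.
\end{equation}
The assertion to be proved is therefore \(\Ann_A(a)\not\subseteq aA\).
For \(I=J_f\), the ring \(A\) is the Milnor algebra, and \(A/aA\) is the
Tjurina algebra, whose dimension is the Tjurina number \(\tau_f\).

A \(k\)-derivation from \(A\) to an \(A\)-module is a \(k\)-linear map
\(\delta\) with \(\delta(xy)=x\delta(y)+y\delta(x)\). The hypothesis
\(d_{A/k}a=0\) means that every such map vanishes at \(a\). We use it
only in this form.

The idea of evaluating a differential form by the trace of a commutator
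comes from the theory of residues. Tate \cite{Tate} defined residues on
curves in this way. Lipman \cite[\S1]{Lipman} gave a general
construction that starts from an ideal with finite quotient and from
homomorphisms of its conormal module into that quotient. The derivation
in Lemma~\ref{lem:commutator} below is a one-variable instance of that
construction, and its value at \(a\) corresponds to the classical
formula \(\operatorname{res}(da/a)=\dim(A/aA)\). What we add is the
observation that the containment \(\Ann_A(a)\subseteq aA\) supplies the
required homomorphism directly. No result about residues is used.

\section{Division and the finite-dimensional trace}\label{sec:trace}

In operator formulas, a ring element stands for multiplication by that
element.

\begin{lemma}\label{lem:commutator}
Let \(E\) be a finite-dimensional algebra over a field \(L\) of
characteristic zero. Let \(a\in E\) be a nonunit with
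\(\Ann_E(a)\subseteq aE\). Then some \(L\)-derivation from \(E\) to an
\(E\)-module does not vanish at \(a\).
\end{lemma}

\begin{proof}
Put \(B=E/aE\ne0\), and write \(\bar y\) for the class of \(y\in E\).
Since \(\Ann_E(a)\subseteq aE\), the product \(ay\) determines
\(\bar y\). Hence we can choose an \(L\)-linear map
\[
h\colon E\longrightarrow B\qquad\text{with}\qquad
h(ay)=\bar y\quad\text{for all }y\in E.
\]
For \(x\in E\), the commutator \([h,x]=hx-xh\) vanishes on \(aE\),
because \(h(xay)=\overline{xy}=x\,h(ay)\). We may thus regard it as an
\(L\)-linear endomorphism of \(B\). These endomorphisms satisfy
\[
[h,a]=\id_B,\qquad [h,xy]=[h,x]\,y+x\,[h,y].
\]
The first identity holds because \(h(ay)=\bar y\) and \(aB=0\), and the
second is the product rule for commutators.

Make \(B^*=\Hom_L(B,L)\) an \(E\)-module by
\((x\varphi)(b)=\varphi(xb)\), and define an \(L\)-linear map
\[
\delta\colon E\longrightarrow B^*,\qquad
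\delta(x)(b)=\tr_B\bigl(b\,[h,x]\bigr).
\]
The product rule and the cyclicity of the trace give
\[
\delta(xy)(b)=\tr_B\bigl(b\,[h,x]\,y\bigr)+\tr_B\bigl(bx\,[h,y]\bigr)
=\delta(x)(yb)+\delta(y)(xb).
\]
So \(\delta\) is a derivation, and
\(\delta(a)(1)=\tr_B(\id_B)=\dim_LB\ne0\).
\end{proof}

\begin{remark}
Suppose that \(a^2=0\), and take \(h\) to vanish on a basis of \(E\)
over \(L[\varepsilon]/(\varepsilon^2)\), where \(\varepsilon\) acts as
\(a\). Then \(\delta(x)(\bar b)\) is the coefficient of \(d\varepsilon\)
in the expression \(T(b\,dx)\) of \cite[Lemma~3.2]{Zhang}. The two
proofs thus detect the same obstruction, but the commutator reaches it
without constructing any structure over the dual numbers.
\end{remark}

\section{Colon-ideal theorems}\label{sec:colon}

To reach finite dimension we use the Artinian case of Cohen's theorem on
coefficient fields \cite{Cohen}. For completeness we recall the usual
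elementary proof.

\begin{lemma}\label{lem:cohen}
An Artinian local algebra \((E,\mathfrak m)\) over a field \(k\) of
characteristic zero is finite-dimensional over some subfield
\(L\supseteq k\).
\end{lemma}

\begin{proof}
By Zorn's lemma there is a maximal subfield \(L\) of \(E\) containing
\(k\). Since \(E\) has finite length, it is enough to show that \(L\)
maps onto \(E/\mathfrak m\). Let \(t\in E\) have residue \(\bar t\). If
\(\bar t\) were transcendental over \(L\), all nonzero elements of
\(L[t]\) would be units, and \(E\) would contain the larger field
\(L(t)\). So \(\bar t\) has a minimal polynomial \(P\) over \(L\), and
\(P'(t)\) is a unit because the characteristic is zero. Newton's step
\(t\mapsto t-P(t)/P'(t)\) preserves \(\bar t\) and moves \(P(t)\) from
\(\mathfrak m^j\) into \(\mathfrak m^{2j}\). As \(\mathfrak m\) is
nilpotent, we may assume that \(P(t)=0\). Then \(L[t]\) is a field, so
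\(t\in L\).
\end{proof}

By \eqref{eq:dictionary}, the next two statements are
Theorems~\ref{thm:main} and~\ref{thm:local}.

\begin{theorem}\label{thm:ann}
Let \(A\) be a nonzero Noetherian algebra over a field \(k\) of
characteristic zero. If \(a\in A\) is nilpotent and \(d_{A/k}a=0\), then
\(\Ann_A(a)\not\subseteq aA\).
\end{theorem}

\begin{proof}
Suppose that \(\Ann_A(a)\subseteq aA\). The localization \(E\) of \(A\)
at a minimal prime is an Artinian local ring. The image of \(a\) in
\(E\) is nilpotent, hence a nonunit, and \(\Ann_E(a)\subseteq aE\)
because localization is exact. Choose \(L\supseteq k\) as in
Lemma~\ref{lem:cohen}. Lemma~\ref{lem:commutator} gives an
\(L\)-derivation of \(E\) that does not vanish at \(a\). Its composite
with \(A\to E\) is a \(k\)-derivation of \(A\) that does not vanish at
\(a\), contradicting \(d_{A/k}a=0\).
\end{proof}

\begin{theorem}\label{thm:ann-local}
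If the ring \(A\) in Theorem~\ref{thm:ann} is local with maximal ideal
\(\mathfrak m\), then
\(\Ann_A(a)\not\subseteq aA+\mathfrak m\Ann_A(a)\).
\end{theorem}

\begin{proof}
The image \(N\) of \(\Ann_A(a)\) in \(A/aA\) is finitely generated, and
it is nonzero by Theorem~\ref{thm:ann}. Nakayama's lemma gives
\(N\ne\mathfrak mN\), which is the assertion.
\end{proof}

\begin{remark}
The module \(B^*\) in Lemma~\ref{lem:commutator} is killed by \(a\).
The same proofs therefore work under the weaker hypothesis
\(d_{A/k}a\in a\Omega_{A/k}\). In particular, they also give the
conormal rigidity theorem \cite[Theorem~4.2]{Zhang}.
\end{remark}

\section{Jacobian ideals and critical loci}\label{sec:jacobian}

Throughout this section \(k\) has characteristic zero. The first
corollary contains \eqref{eq:hns}. Its statement and the truncation in
its proof are from \cite[\S6]{Zhang}.

\begin{corollary}
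Let \(R=k[[x_1,\ldots,x_n]]\), with maximal ideal \(\mathfrak m\). If
\(f\in\mathfrak m\) and \(J_f=(\partial_1f,\ldots,\partial_nf)\) is
\(\mathfrak m\)-primary, then
\[
J_f:f\not\subseteq(J_f,f)+\mathfrak m(J_f:f).
\]
\end{corollary}

\begin{proof}
The class \(a\) of \(f\) in the Artinian local ring \(A=R/J_f\) is
nilpotent. Take \(s\) with \(\mathfrak m^s\subseteq J_f\) and a
polynomial \(P\equiv f\pmod{\mathfrak m^{s+1}}\). Then \(P\) represents
\(a\), and each \(\partial_iP\) lies in \(J_f\). The chain rule for
polynomials gives \(d_{A/k}a=0\), so Theorem~\ref{thm:local} applies.
\end{proof}

Here \(A\) is already finite-dimensional over \(k\). If \eqref{eq:hns}
failed, the map \(h\) of Lemma~\ref{lem:commutator} would exist on \(A\)
itself, and the whole contradiction would read
\[
0<\tau_f,\qquad
\tau_f=\tr[h,P]=\sum_{i=1}^n\tr\bigl(\partial_iP\,[h,x_i]\bigr)=0,
\]
with all traces taken on the Tjurina algebra.

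The noncontainments on smooth varieties in
\cite[Corollaries~6.3 and~6.5]{Zhang} can be treated together, without
proving that \(f\) is nilpotent on the critical locus. We use instead
the passage to \(A/a^2A\) from \cite[Lemma~3.1]{Zhang}.

\begin{corollary}
Let \((R,\mathfrak n)\) be the localization of a smooth finitely
generated \(k\)-algebra at a prime ideal. For \(f\in R\), let \(J_f\) be
the ideal generated by the values at \(f\) of all \(k\)-derivations
\(R\to R\). If \((J_f,f)\subseteq\mathfrak n\), then
\[
J_f:f\not\subseteq(J_f,f)+\mathfrak n(J_f:f).
\]
\end{corollary}

\begin{proof}
The module \(\Omega_{R/k}\) is free of finite rank, and the coordinates
of \(df\) in a basis lie in \(J_f\). Hence the class \(a\) of \(f\) in
\(A=R/J_f\) has \(d_{A/k}a=0\). Suppose that \(\Ann_A(a)\subseteq aA\).
If \(ax=a^2y\), then \(x-ay\in\Ann_A(a)\), so \(x\in aA\). The
containment therefore persists in the nonzero ring \(A/a^2A\), where
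\(a\) is nilpotent and still has zero differential. This contradicts
Theorem~\ref{thm:ann}. Thus \(\Ann_A(a)\not\subseteq aA\), and
Nakayama's lemma finishes the proof as in Theorem~\ref{thm:ann-local}.
\end{proof}

\end{document}
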